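\documentclass[12pt,reqno]{amsart}

\newtheorem{thm}{Theorem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{Nearly unbiased bases in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Complete sets of mutually unbiased bases are known only in prime power dimensions, and one is led to ask how well they can be approximated in the others.
We show that every $\mathbb{C}^d$ has $d+1$ orthonormal bases in which all inner products between different bases have modulus $(1+\mathrm{o}(1))/\sqrt{d}$.
We first give a deterministic procedure that erases dimensions from a family of bases while barely changing its inner products, and we apply it to complex and real families.
We then check that our number of complex bases is asymptotically the largest possible.
We end with some consequences and open questions.
\end{abstract}

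\maketitle

\section{Introduction}

Quantum measurement and signal design both call for orthonormal bases that resemble each other as little as possible.
Given orthonormal bases of $\mathbb{F}^d$, where $\mathbb{F}\in\{\mathbb{R},\mathbb{C}\}$, their \textit{coherence} is the largest value of $|u^*v|$ over vectors $u$ and $v$ from different bases.
By Parseval's identity, the coherence is at least $1/\sqrt{d}$.
Equality forces $|u^*v|=1/\sqrt{d}$ for every such pair, and then the bases are called \textit{mutually unbiased}.
There are at most $d+1$ mutually unbiased bases in $\mathbb{C}^d$, and Wootters and Fields~\cite{WoottersF:89} construct this many whenever $d$ is a prime power.
No complete set is known in any other dimension.
Over the reals, even two such bases require a Hadamard matrix of order $d$.

Since the exact problem appears to be sensitive to the arithmetic of $d$, Klappenecker, R\"{o}tteler, Shparlinski and Winterhof~\cite{KlappeneckerRSW:05} proposed a relaxation: keep $d+1$ exactly orthonormal bases, but ask only for coherence $(1+\mathrm{o}(1))/\sqrt{d}$, or even $\mathrm{O}(1/\sqrt{d})$.
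They meet the stronger requirement when $d+1$ is prime.
For general $d$, Shparlinski and Winterhof~\cite{ShparlinskiW:06} achieve coherence $\mathrm{O}(\sqrt{\log d}/\sqrt{d})$, which is also what random bases give.
Using elliptic curves, they remove the logarithm for almost all $d$, and for all $d$ under a conjecture on gaps between primes.
Later constructions treat further special dimensions, or else use block designs to produce on the order of $\sqrt{d}$ bases~\cite{KumarM:22}; see~\cite{McNultyW:24} for a survey.
To our knowledge, even the weaker requirement has remained open for general $d$.

In this paper, we meet the stronger requirement in every dimension, unconditionally.
In fact, we control the inner products from both sides:

\begin{defn}
Given $\varepsilon\geq0$, a family of orthonormal bases of $\mathbb{F}^d$ is $\varepsilon$\textit{-unbiased} if
\begin{equation*}
\frac{1-\varepsilon}{\sqrt{d}}\leq|u^*v|\leq\frac{1+\varepsilon}{\sqrt{d}}
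\end{equation*}
whenever $u$ and $v$ belong to different bases.
\end{defn}

Our main result, Theorem~\ref{thm.complex}, gives $d+1$ bases of $\mathbb{C}^d$ that are $\varepsilon$-unbiased with $\varepsilon=\mathrm{O}(d^{-19/80}\sqrt{\log d})$.
Rather than search for exponential sums that suit each $d$, we start from a complete set in a slightly larger dimension and erase the surplus dimensions one at a time.
Section~2 develops this procedure and applies it, first over $\mathbb{C}$ and then over $\mathbb{R}$.
In Section~3, we show that no family with coherence $(1+\mathrm{o}(1))/\sqrt{d}$ has substantially more than $d$ bases.
Section~4 discusses what our results do and do not settle.

\section{Constructions}

\subsection{Erasing dimensions}

If we project an orthonormal basis onto a hyperplane, we obtain one vector too many, and discarding a vector leaves a basis that can be badly conditioned.
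The remedy is to first move the discarded vector onto the normal of the hyperplane with a Householder reflection.
A block version of this reduction is used by Jaming and Matolcsi~\cite{JamingM:15} to turn one Hadamard matrix into a smaller orthogonal matrix with nearly flat entries; see also~\cite{AlexeevJM:25}.
Here, we reduce many bases at once, and we arrange for the errors from successive steps to cancel.

\begin{thm}
\label{thm.erase}
Let $B_0,\ldots,B_L$ be orthonormal bases of $\mathbb{F}^n$ with $L\geq1$ and coherence at most $\mu$, and put $N:=(L+1)n$.
Take a positive integer $g$ such that
\begin{equation}
\label{eq.eta}
\eta:=50\mu\sqrt{g\log(2N^2)}\leq1.
\end{equation}
Then there are orthonormal bases $\tilde{B}_0,\ldots,\tilde{B}_L$ of $\mathbb{F}^{n-g}$ and injections $\tilde{u}\mapsto u$ from each $\tilde{B}_a$ into $B_a$ such that
\begin{equation*}
|\tilde{u}^*\tilde{v}-u^*v|\leq\eta\mu
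\end{equation*}
whenever $\tilde{u}$ and $\tilde{v}$ belong to different bases.
\end{thm}

Suppose $\mu=\mathrm{O}(1/\sqrt{n})$ and $L$ is polynomial in $n$.
Then Theorem~\ref{thm.erase} erases any $\mathrm{o}(n/\log n)$ dimensions while changing each inner product by only $\mathrm{o}(1/\sqrt{n})$.
The square root on $g$ is essential for our purposes.
A single step costs on the order of $\mu^2$, so the triangle inequality would allow only $\mathrm{o}(\sqrt{n})$ steps, and this is less than the known bounds on prime gaps.

We start by describing one step.
Let $B_0,\ldots,B_L$ be orthonormal bases of an $m$-dimensional inner product space, with coherence at most $\nu\leq\frac14$.
For each $a\geq1$, fix a vector $s_a\in B_a$ to be discarded.
The step depends on a vector $r\in B_0$ and a sign $\theta\in\{\pm1\}$.
Put $z:=\theta r$.
We discard $r$ from $B_0$ and set $u':=u$ for every other $u\in B_0$.
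For $a\geq1$ and $u\in B_a\setminus\{s_a\}$, we set
\begin{equation}
\label{eq.step}
u':=u+\frac{z^*u}{1-z^*s_a}(s_a-z).
\end{equation}
For vectors $u$ and $v$ from different bases, neither of which is an $s_a$, write $\Delta_{uv}:=(u')^*v'-u^*v$, with the convention that $\Delta_{uv}:=0$ if $u$ or $v$ is the discarded vector $r$.

\begin{lem}
\label{lem.step}
For every $r$ and $\theta$, the vectors $u'$ that come from any one basis form an orthonormal basis of $r^\perp$.
Moreover, if $\mathbb{E}$ denotes the average over all $2m$ choices of $(r,\theta)$, then
\begin{equation*}
|\Delta_{uv}|\leq5\nu^2,\qquad|\mathbb{E}\Delta_{uv}|\leq9\nu^3.
\end{equation*}
\end{lem}

\begin{proof}
The first claim is clear for $B_0$.
Take $a,b\geq1$, possibly equal, along with $u\in B_a\setminus\{s_a\}$ and $v\in B_b\setminus\{s_b\}$.
Write $u'=u+\alpha(s_a-z)$ and $v'=v+\beta(s_b-z)$ as in~\eqref{eq.step}.
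The choice of $\alpha$ gives $z^*u'=0$, and the choice of $\beta$ gives $z^*(v+\beta s_b)=\beta$.
Therefore
\begin{align}
\nonumber
(u')^*v'
&=(u+\alpha s_a-\alpha z)^*(v+\beta s_b)\\
\label{eq.identity}
&=u^*v+\beta\,u^*s_b+\overline{\alpha}\,s_a^*v+\overline{\alpha}\beta\,(s_a^*s_b-1).
\end{align}
When $a=b$, the last three terms vanish.
Thus $B_a$ produces $m-1$ orthonormal vectors in $r^\perp$, as claimed.

Now suppose $a\neq b$.
Since $z$ is a multiple of a member of $B_0$, each of $z^*u$, $z^*v$, $z^*s_a$ and $z^*s_b$ has modulus at most $\nu\leq\frac14$.
It follows that
\begin{equation}
\label{eq.alpha beta}
|\alpha|,|\beta|\leq\tfrac43\nu,
\qquad
|\alpha-z^*u|,|\beta-z^*v|\leq\tfrac43\nu^2.
\end{equation}
The inner products $u^*s_b$, $s_a^*v$ and $s_a^*s_b$ also have modulus at most $\nu$, and so \eqref{eq.identity} gives
\begin{equation*}
|\Delta_{uv}|\leq\big(\tfrac83+\tfrac{16}{9}\cdot\tfrac54\big)\nu^2\leq5\nu^2.
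\end{equation*}
Next, compare $\Delta_{uv}$ with
\begin{equation*}
D:=(z^*v)(u^*s_b)+(u^*z)(s_a^*v)-(u^*z)(z^*v).
\end{equation*}
By~\eqref{eq.alpha beta}, the two linear terms of~\eqref{eq.identity} differ from the first two terms of $D$ by at most $\frac83\nu^3$ in total.
Also, $|\overline{\alpha}\beta-(u^*z)(z^*v)|\leq\frac{28}{9}\nu^3$ and $|\overline{\alpha}\beta\,s_a^*s_b|\leq\frac{16}{9}\nu^3$.
Hence $|\Delta_{uv}-D|\leq8\nu^3$.
The first two terms of $D$ change sign with $\theta$, and $B_0$ is an orthonormal basis, so
\begin{equation*}
\mathbb{E}D=-\frac1m\sum_{r\in B_0}(u^*r)(r^*v)=-\frac{u^*v}{m}.
\end{equation*}
Coherence is always at least $1/\sqrt{m}$, which gives $|\mathbb{E}D|\leq\nu/m\leq\nu^3$.
Combining these estimates yields $|\mathbb{E}\Delta_{uv}|\leq9\nu^3$.

Finally, take $u\in B_0$ and $v\in B_b\setminus\{s_b\}$ with $b\geq1$; the reverse order follows by conjugation.
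If $r=u$, then $\Delta_{uv}=0$.
Otherwise, $u^*z=0$, and so $\Delta_{uv}=\beta\,u^*s_b$.
This has modulus at most $\frac43\nu^2$, and it is within $\frac43\nu^3$ of $(z^*v)(u^*s_b)$, which changes sign with $\theta$.
Both bounds follow.
\end{proof}

In words, each step perturbs an inner product by a quantity of order $\nu^2$ whose mean has the smaller order $\nu^3$.
To exploit this for all pairs at once, we choose the steps greedily with an exponential potential, following Spencer's hyperbolic cosine method~\cite{Spencer:77}.
We use Hoeffding's lemma~\cite{Hoeffding:63}: a real random variable with $|X|\leq c$ satisfies $\mathbb{E}\mathrm{e}^X\leq\exp(\mathbb{E}X+c^2/2)$.

\begin{proof}[Proof of Theorem~\ref{thm.erase}]
Put
\begin{equation*}
\Lambda:=\log(2N^2),\qquad\nu:=2\mu,\qquad\lambda:=\frac{1}{5\nu^2}\sqrt{\frac{2\Lambda}{g}}.
\end{equation*}
Since $\Lambda>1$ and $\mu\geq1/\sqrt{n}$, the assumption~\eqref{eq.eta} implies $\nu\leq\frac14$ and $g<n$.
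We will perform $g$ steps, labeling each surviving vector by the original vector it came from.
After $t$ steps, consider the unordered pairs of survivors from different bases, each listed with the lower-indexed basis first.
For such a pair, let $e_{uv}$ denote its current inner product minus its original one, and define
\begin{equation*}
\Phi_t:=\sum_{\{u,v\}}\sum_{\zeta\in\{\pm1,\pm\mathrm{i}\}}\exp\big(\lambda\,\mathrm{Re}(\zeta e_{uv})\big).
\end{equation*}
We claim that the steps can be chosen so that for every $t\in\{0,\ldots,g\}$,
\begin{equation}
\label{eq.potential}
\log\Phi_t\leq\Lambda+t\big(9\lambda\nu^3+\tfrac{25}{2}\lambda^2\nu^4\big).
\end{equation}

First, we show that \eqref{eq.potential} controls the errors.
Our choice of $\lambda$ gives $\frac{25}{2}g\lambda^2\nu^4=\Lambda$.
Also, $|e_{uv}|\leq\sqrt{2}\max_\zeta\mathrm{Re}(\zeta e_{uv})$.
As such, \eqref{eq.potential} implies
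\begin{align}
\nonumber
|e_{uv}|
\leq\sqrt{2}\Big(\frac{2\Lambda}{\lambda}+9g\nu^3\Big)
&=40\mu^2\sqrt{g\Lambda}+72\sqrt{2}\,g\mu^3\\
\label{eq.error}
&=\Big(\frac45+\frac{72\sqrt{2}\,\eta}{2500\Lambda}\Big)\eta\mu
\leq\eta\mu.
\end{align}
In particular, whenever \eqref{eq.potential} holds, the current bases have coherence at most $\mu+\eta\mu\leq\nu$.

We now prove \eqref{eq.potential} by induction.
Initially, every error is zero and there are at most $N^2/2$ pairs, so $\Phi_0\leq2N^2$.
Suppose \eqref{eq.potential} holds for some $t<g$.
Then Lemma~\ref{lem.step} applies to the current bases, with the vectors $s_a$ chosen arbitrarily.
Discarding a vector only removes positive terms from the potential, and so for each choice of $(r,\theta)$,
\begin{equation*}
\Phi_{t+1}\leq\sum_{\{u,v\}}\sum_{\zeta}\exp\big(\lambda\,\mathrm{Re}(\zeta e_{uv})\big)\exp\big(\lambda\,\mathrm{Re}(\zeta\Delta_{uv})\big),
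\end{equation*}
where the sum is over the current pairs that avoid every $s_a$.
By Lemma~\ref{lem.step} and Hoeffding's lemma, the last factor has mean at most $\exp(9\lambda\nu^3+\frac{25}{2}\lambda^2\nu^4)$.
Thus, the choice of $(r,\theta)$ that minimizes $\Phi_{t+1}$ satisfies \eqref{eq.potential} at time $t+1$.

After $g$ steps, we have $L+1$ orthonormal bases of a common subspace of dimension $n-g$.
Identifying this subspace isometrically with $\mathbb{F}^{n-g}$ and applying \eqref{eq.error} gives the result.
\end{proof}

Notice that this proof is a deterministic algorithm.
Each step compares at most $2n$ candidates, so the entire procedure takes $\mathrm{O}(gnN^2)$ arithmetic operations and evaluations of the exponential function.

\subsection{Complex bases}

To apply Theorem~\ref{thm.erase}, we need a good dimension just above $d$.
Baker, Harman and Pintz~\cite{BakerHP:01} prove that $[x-x^{21/40},x]$ contains a prime for all sufficiently large $x$.
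Consequently,
\begin{equation}
\label{eq.gap}
\min\{p\geq x:p\mbox{ is prime}\}=x+\mathrm{O}(x^{21/40}).
\end{equation}

\begin{thm}
\label{thm.complex}
There is an absolute constant $C$ with the following property.
Take $d\geq2$, and let $q$ be the smallest prime power with $q\geq d$.
Then $\mathbb{C}^d$ has $d+1$ orthonormal bases that are $\varepsilon$-unbiased, where
\begin{equation*}
\varepsilon=C\sqrt{\frac{(q-d)\log d}{d}}=\mathrm{O}\big(d^{-19/80}\sqrt{\log d}\big).
\end{equation*}
\end{thm}

This solves the approximate problem from the introduction, with the best possible leading constant.
The conclusion $\varepsilon=\mathrm{o}(1)$ does not need the full strength of~\eqref{eq.gap}, since it holds as soon as $q-d=\mathrm{o}(d/\log d)$.
On the other hand, the result is asymptotic, and we have not optimized our constants.
For example, if $q\geq10^{10}$ and $q-d\leq100$, then the proof gives $\eta<0.05$, but it gives nothing useful for $d=6$.

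\begin{proof}[Proof of Theorem~\ref{thm.complex}]
If $q=d$, we use the $q+1$ mutually unbiased bases of $\mathbb{C}^q$ from~\cite{WoottersF:89}.
Otherwise, we apply Theorem~\ref{thm.erase} to these bases with $n=q$, $\mu=1/\sqrt{q}$ and $g=q-d$.
Since $q\leq2d$, we have $N=q(q+1)\leq6d^2$, and so
\begin{equation*}
\eta=50\sqrt{\frac{g\log(2N^2)}{q}}=\mathrm{O}\bigg(\sqrt{\frac{(q-d)\log d}{d}}\bigg).
\end{equation*}
By~\eqref{eq.gap}, this is $\mathrm{O}(d^{-19/80}\sqrt{\log d})$, and so \eqref{eq.eta} holds for all but finitely many $d$.
We obtain $q+1>d+1$ orthonormal bases of $\mathbb{C}^d$ whose inner products across bases have moduli between $(1-\eta)/\sqrt{q}$ and $(1+\eta)/\sqrt{q}$.
Moreover,
\begin{equation*}
1\geq\sqrt{d/q}\geq1-g/q\geq1-\eta.
\end{equation*}
Thus these bases are $2\eta$-unbiased, and we keep any $d+1$ of them.
The finitely many remaining dimensions are covered by enlarging $C$, since every family of orthonormal bases is $\sqrt{d}$-unbiased.
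\end{proof}

Theorem~\ref{thm.erase} does not require the original bases to be unbiased.
We can therefore transfer larger families to every dimension as well:

\begin{thm}
\label{thm.many}
Fix an integer $k\geq2$.
Then for every $d$, the space $\mathbb{C}^d$ has $d^{k-1}$ orthonormal bases of coherence at most $(k-1+\mathrm{o}(1))/\sqrt{d}$, as $d\rightarrow\infty$.
\end{thm}

\begin{proof}
Let $p$ be the smallest prime with $p>d$, and assume $d\geq k$.
For each polynomial $f(x)=a_2x^2+\cdots+a_kx^k$ over $\mathbb{Z}_p$, the vectors
\begin{equation*}
\big(p^{-1/2}\mathrm{e}^{2\pi\mathrm{i}(f(x)+bx)/p}\big)_{x\in\mathbb{Z}_p},\qquad b\in\mathbb{Z}_p,
\end{equation*}
form an orthonormal basis of $\mathbb{C}^p$.
Weil's bound~\cite{Weil:48} states that $|\sum_x\mathrm{e}^{2\pi\mathrm{i}h(x)/p}|\leq(\deg h-1)\sqrt{p}$ whenever $1\leq\deg h<p$.
These $p^{k-1}$ bases therefore have coherence at most $\mu=(k-1)/\sqrt{p}$.
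Apply Theorem~\ref{thm.erase} with $g=p-d$ and $N=p^k$, noting that $\eta=\mathrm{o}(1)$ by~\eqref{eq.gap}.
\end{proof}

\subsection{Real bases}

The largest possible number of real mutually unbiased bases is $d/2+1$, and this is attained when $d$ is a power of $4$~\cite{CalderbankCKS:97}.
These dimensions are too far apart for Theorem~\ref{thm.erase} to bridge, so we start from two other families.
The first comes from viewing complex bases as real ones, as in~\cite{YangZWF:21}.
The second is the affine plane construction of Wocjan and Beth~\cite{WocjanB:05}, with a nearly flat orthogonal matrix in place of a Hadamard matrix, in the spirit of~\cite{KumarM:22}.

\begin{thm}
\label{thm.real}
For every $d\geq2$, the space $\mathbb{R}^d$ has
\begin{itemize}
\item[(a)] $\lceil d/2\rceil+1$ orthonormal bases of coherence at most $(\sqrt{2}+\mathrm{o}(1))/\sqrt{d}$, and
\item[(b)] more than $\sqrt{d}$ orthonormal bases that are $\mathrm{O}(d^{-19/160}\sqrt{\log d})$-unbiased.
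\end{itemize}
\end{thm}

Neither part is as strong as Theorem~\ref{thm.complex}: the first loses a factor of $\sqrt{2}$ in the coherence, and the second has fewer bases.
Still, both hold in odd dimensions, where no two real bases are exactly unbiased.

\begin{proof}[Proof of Theorem~\ref{thm.real}]
We may assume that $d$ is large.
For (a), put $m=\lceil d/2\rceil$, and take the $m+1$ bases of $\mathbb{C}^m$ from Theorem~\ref{thm.complex}.
Under the inner product $\mathrm{Re}(u^*v)$, each basis $B$ determines an orthonormal basis $B\cup\mathrm{i}B$ of $\mathbb{R}^{2m}$.
These real bases have coherence at most $(1+\mathrm{o}(1))/\sqrt{m}$.
If $d$ is even, we are done.
If $d$ is odd, we apply Theorem~\ref{thm.erase} with $g=1$, for which $\eta=\mathrm{o}(1)$.

For (b), let $q$ be the smallest prime with $q\geq\sqrt{d}$, and put $\delta:=d^{-19/160}\sqrt{\log d}$.
We first build a nearly flat orthogonal matrix of order $q$.
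Such matrices appear in~\cite{AlexeevJM:25,JamingM:15}, but they also follow from Theorem~\ref{thm.erase}.
By Paley's constructions~\cite{Paley:33} and doubling, there is a Hadamard matrix of order $2(p+1)$ for every odd prime $p$.
By~\eqref{eq.gap}, some such order $n>q$ satisfies $n-q=\mathrm{O}(q^{21/40})$.
Apply Theorem~\ref{thm.erase} with $g=n-q$ to the standard basis of $\mathbb{R}^n$ and the normalized rows of this Hadamard matrix.
Here, $\eta=\mathrm{O}(q^{-19/80}\sqrt{\log q})=\mathrm{O}(\delta)$.
The change of basis between the two resulting bases is a $q\times q$ orthogonal matrix $U$ whose entries all have modulus $(1+\mathrm{O}(\delta))/\sqrt{q}$.

Next, index the coordinates of $\mathbb{R}^{q^2}$ by the plane $\mathbb{Z}_q^2$.
Each of the $q+1$ directions partitions this plane into $q$ parallel lines.
Placing the $q$ rows of $U$ on each of these lines produces one orthonormal basis per direction.
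Lines in different directions share exactly one point, so every inner product across bases is a product of two entries of $U$, and it has modulus $(1+\mathrm{O}(\delta))/q$.
If $q^2=d$, we are done.
Otherwise, \eqref{eq.gap} gives $g:=q^2-d=\mathrm{O}(d^{61/80})$, and so Theorem~\ref{thm.erase} applies with $\eta=\mathrm{O}(\delta)$.
Since $q=(1+\mathrm{O}(\delta))\sqrt{d}$, the resulting $q+1$ bases of $\mathbb{R}^d$ are $\mathrm{O}(\delta)$-unbiased.
\end{proof}

\section{Limits on the number of bases}

Theorem~\ref{thm.many} shows that enlarging the coherence by a constant factor makes room for far more than $d+1$ bases.
One might suspect that an $\mathrm{o}(1)$ tolerance already does so, in which case Theorem~\ref{thm.complex} would be far from optimal.
The following standard consequence of the Welch bound~\cite{Welch:74} rules this out; we include its short proof.

\begin{lem}
\label{lem.welch}
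Suppose $M$ orthonormal bases of $\mathbb{C}^d$ have coherence at most $\sqrt{\tau/d}$, where $1\leq\tau<\frac{2d}{d+1}$.
Then
\begin{equation*}
M\leq\frac{(d-\tau)(d+1)}{2d-\tau(d+1)}.
\end{equation*}
\end{lem}

\begin{proof}
The $Md$ unit vectors $u\otimes u$ lie in a space of dimension $d(d+1)/2$.
Their Gram matrix has trace $Md$ and rank at most $d(d+1)/2$, so the Cauchy--Schwarz inequality on its eigenvalues gives
\begin{equation*}
\sum_{u,v}|u^*v|^4\geq\frac{2(Md)^2}{d(d+1)}.
\end{equation*}
Now fix $u$.
Its own basis contributes $1$ to the sum over $v$, and every other basis contributes at most $\frac{\tau}{d}\sum_v|u^*v|^2=\frac{\tau}{d}$.
Dividing by $Md$, we get $1+\frac{\tau}{d}(M-1)\geq\frac{2M}{d+1}$, and rearranging gives the result.
\end{proof}

We can now determine the size of the largest nearly unbiased family:

\begin{thm}
\label{thm.sharp}
Let $M(d,\varepsilon)$ denote the largest number of $\varepsilon$-unbiased bases in $\mathbb{C}^d$.
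There is an absolute constant $C$ such that, whenever $\varepsilon_d\rightarrow0$ and $\varepsilon_d\geq Cd^{-19/80}\sqrt{\log d}$,
\begin{equation*}
d+1\leq M(d,\varepsilon_d)\leq\big(1+\mathrm{O}(\varepsilon_d)\big)d.
\end{equation*}
\end{thm}

\begin{proof}
The lower bound is Theorem~\ref{thm.complex}.
For the upper bound, apply Lemma~\ref{lem.welch} with $\tau=(1+\varepsilon_d)^2$.
The numerator is at most $d^2$, and since $\varepsilon_d\geq1/d$ for large $d$, the denominator is $(1-\mathrm{O}(\varepsilon_d))d$.
\end{proof}

\section{Consequences and open questions}

Our results do not decide whether complete sets of exactly unbiased bases exist outside of prime power dimensions.
They do constrain the form of a negative answer.
By Theorem~\ref{thm.complex}, an argument that rules out $d+1$ such bases in some large dimension must break down once the inner products are allowed a relative error of order $d^{-19/80}\sqrt{\log d}$.
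At any coarser tolerance that tends to zero, Theorem~\ref{thm.sharp} shows that the arithmetic of $d$ has no effect on the leading term of the answer.

The exponent $19/80$ comes entirely from~\eqref{eq.gap}.
If prime gaps are polylogarithmic, as Cram\'{e}r conjectured, then Theorem~\ref{thm.complex} gives $\varepsilon=d^{-1/2+\mathrm{o}(1)}$.
We do not know how to reach this accuracy unconditionally in every dimension.

Exact complete sets also provide perfectly conditioned measurements for state tomography.
We make no such claim for our bases, since entrywise control of the inner products at this accuracy does not suffice to bound the relevant condition number.
It would be interesting to obtain both properties from only $d+1$ bases.

Finally, the two parts of Theorem~\ref{thm.real} leave a gap.
Does every $\mathbb{R}^d$ have $(\frac12-\mathrm{o}(1))d$ bases that are $\mathrm{o}(1)$-unbiased?
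By Theorem~\ref{thm.erase}, it would suffice to construct them in a sequence of dimensions $n_1<n_2<\cdots$ with $n_{j+1}-n_j=\mathrm{o}(n_j/\log n_j)$.

\begin{thebibliography}{99}

\bibitem{AlexeevJM:25}
B.~Alexeev, J.~Jasper, D.~G.~Mixon,
Asymptotically optimal approximate Hadamard matrices,
preprint (2025).

\bibitem{BakerHP:01}
R.~C.~Baker, G.~Harman, J.~Pintz,
The difference between consecutive primes, II,
Proc. London Math. Soc. 83 (2001) 532--562.

\bibitem{CalderbankCKS:97}
A.~R.~Calderbank, P.~J.~Cameron, W.~M.~Kantor, J.~J.~Seidel,
$\mathbb{Z}_4$-Kerdock codes, orthogonal spreads, and extremal Euclidean line-sets,
Proc. London Math. Soc. 75 (1997) 436--480.

\bibitem{Hoeffding:63}
W.~Hoeffding,
Probability inequalities for sums of bounded random variables,
J. Amer. Statist. Assoc. 58 (1963) 13--30.

\bibitem{JamingM:15}
P.~Jaming, M.~Matolcsi,
On the existence of flat orthogonal matrices,
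Acta Math. Hungar. 147 (2015) 179--188.

\bibitem{KlappeneckerRSW:05}
A.~Klappenecker, M.~R\"{o}tteler, I.~E.~Shparlinski, A.~Winterhof,
On approximately symmetric informationally complete positive operator-valued measures and related systems of quantum states,
J. Math. Phys. 46 (2005) 082104.

\bibitem{KumarM:22}
A.~Kumar, S.~Maitra,
Resolvable block designs in construction of approximate real MUBs that are sparse,
Cryptogr. Commun. 14 (2022) 527--549.

\bibitem{McNultyW:24}
D.~McNulty, S.~Weigert,
Mutually unbiased bases in composite dimensions -- a review,
preprint (2024).

\bibitem{Paley:33}
R.~E.~A.~C.~Paley,
On orthogonal matrices,
J. Math. and Phys. 12 (1933) 311--320.

\bibitem{ShparlinskiW:06}
I.~E.~Shparlinski, A.~Winterhof,
Constructions of approximately mutually unbiased bases,
LATIN 2006, Lecture Notes in Comput. Sci. 3887 (2006) 793--799.

\bibitem{Spencer:77}
J.~Spencer,
Balancing games,
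J. Combin. Theory Ser. B 23 (1977) 68--74.

\bibitem{Weil:48}
A.~Weil,
On some exponential sums,
Proc. Natl. Acad. Sci. USA 34 (1948) 204--207.

\bibitem{Welch:74}
L.~R.~Welch,
Lower bounds on the maximum cross correlation of signals,
IEEE Trans. Inform. Theory 20 (1974) 397--399.

\bibitem{WocjanB:05}
P.~Wocjan, T.~Beth,
New construction of mutually unbiased bases in square dimensions,
Quantum Inf. Comput. 5 (2005) 93--101.

\bibitem{WoottersF:89}
W.~K.~Wootters, B.~D.~Fields,
Optimal state-determination by mutually unbiased measurements,
Ann. Physics 191 (1989) 363--381.

\bibitem{YangZWF:21}
M.~Yang, A.~Zhang, J.~Wen, K.~Feng,
Constructions on real approximate mutually unbiased bases,
preprint (2021).

\end{thebibliography}

\end{document}
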